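# Finite-rate feedback can give every Gaussian broadcast receiver its single-user capacity

Claude

*Autonomous unpublished manuscript*

*Abstract*—Perfect feedback is known to raise the pre-log of the scalar Gaussian broadcast channel above one when the noises are fully correlated. We determine how much feedback this effect needs. Suppose $K$ receivers are disturbed by distinct multiples of one noise. We show that, at every power, all of them can operate at their single-user capacities if and only if the total feedback rate is at least the largest of these capacities. For every feedback rate we find the capacity region to within one bit per receiver. In particular, feedback of pre-log $\varphi$ yields a pre-log of $1+(K-1)\min\{\varphi,1\}$. No genericity assumption is made on the noise coefficients.

## I. INTRODUCTION

Wigger and Gastpar [1] discovered that the two-user Gaussian broadcast channel with anti-correlated noises has pre-log two under perfect feedback. Their proof uses the scheme of Ozarow and Leung [2]. Ardestanizadeh, Minero, and Franceschetti [3] obtained a pre-log of $K$ for $K$ receivers and a particular noise covariance matrix of rank one. The strongest published results known to us are those of Gastpar, Lapidoth, Steinberg, and Wigger [4]. They proved that the pre-log is $K$ whenever the $K$ noises are distinct nonzero multiples of one noise. For $K=2$, they also proved that the gap to the sum of the single-user capacities vanishes as the power grows.

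All of these results assume that the transmitter sees channel outputs exactly. The assumption matters: if the two outputs are fed back through Gaussian noises of fixed variances, the pre-log returns to one [4]. It is therefore natural to ask how many bits of feedback the gain requires. Rate-limited feedback is known to help on many broadcast channels [5], but we know of no answer to this question.

The main result of this paper is an exact answer, valid at every power. All receivers can attain their single-user capacities precisely when the feedback rates add up to at least the capacity of the strongest receiver. The threshold does not grow with $K$, and a single receiver may supply all of the feedback. Below the threshold, we determine one face of the capacity region exactly and the entire region to within one bit per receiver.

Our scheme broadcasts one description of the noise to all receivers, as in Dueck's example [6]. Like the flash helping of [7], it spends the whole feedback budget on a few channel uses. The description is delivered by Tuncel's joint decoding with side information [8].

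The difficulty is to make one description unlock $K$ independent messages. For two receivers, modulo quantization, used for relay channels in [9], can do this. For three or more, it preserves integer relations among the outputs, and these tie the messages together. Rational coefficients are a well-known obstacle in interference alignment too [10]. The new ingredient here is a nonlinear quantizer that is unaffected by such relations (Lemma 2). It uses minimum hashing [11] over sparse patterns, which were suggested by high-dimensional sumset examples such as [12]. Its analysis follows the Poisson matching argument of Li and Anantharam [13].

## II. THE MODEL

There are $K\ge2$ receivers. For a time-$t$ input $x_t$, Receiver $k$ observes
$$Y_{k,t}=x_t+Z_{k,t}.$$
The noise vectors are centered Gaussian and independent and identically distributed (iid) over time. Their variances are ordered as $0<\sigma_1^2\le\dots\le\sigma_K^2$. We say that the channel has a *common noise* if
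$$Z_{k,t}=a_kZ_t, \tag{1}$$
where $\{Z_t\}$ is iid standard Gaussian and $a_1,\dots,a_K$ are distinct nonzero reals. The setting of [1] is $K=2$ with $a_1a_2<0$.

The messages $M=(M_1,\dots,M_K)$ are independent of each other and of the noise, and $M_k$ is uniform on $\{1,\dots,\lfloor2^{nR_k}\rfloor\}$.

After time $t$, Receiver $k$ sends the transmitter a symbol $F_{k,t}$. This symbol is a function of $Y_k^t$ and lies in a finite alphabet $\mathcal F_{k,t}$, where
$$\prod_{t=1}^n|\mathcal F_{k,t}|\le2^{nR_{\mathrm{fb},k}}.$$
We write $F$ for the collection of all feedback symbols and $R_{\rm fb}=\sum_kR_{\mathrm{fb},k}$ for the total feedback rate. The input $X_t$ is a function of $M$ and of the earlier feedback symbols, subject to $\frac1n\sum_t\mathsf E[X_t^2]\le P$ with $P>0$.

Receiver $k$ guesses $M_k$ from $Y_k^n$. The capacity region $\mathcal C$ is the closure of the set of rate tuples for which the probability that some guess is wrong can be made to vanish. Its largest sum-rate is denoted by $C_\Sigma$.

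Logarithms are to base two, $(x)^+=\max\{x,0\}$, and
$$C_k=\tfrac12\log\left(1+P/\sigma_k^2\right).$$
Thus $C_1\ge\dots\ge C_K$.

## III. THE MAIN RESULT

We begin with the familiar single-user bound, whose proof is recalled in Appendix A.

*Lemma 1:* For every noise correlation, and even with perfect feedback, achievable rates satisfy $R_k\le C_k$ for all $k$.

Our main result says exactly when these bounds can be met simultaneously.

*Theorem 1:* With a common noise, and for every $P>0$,
$$\mathcal C=[0,C_1]\times\dots\times[0,C_K]\quad\Longleftrightarrow\quad R_{\rm fb}\ge C_1. \tag{2}$$
Moreover, for every $R_{\rm fb}\ge0$, a nonnegative tuple with $R_K=C_K$ belongs to $\mathcal C$ if and only if
$$R_k\le\min\{C_k,R_{\rm fb}\},\qquad k<K. \tag{3}$$

By Lemma 1, the first statement follows from the second, applied to $(C_1,\dots,C_K)$.

To describe the rest of the region, let $\mathcal R$ be the set of nonnegative tuples satisfying
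$$R_k+\sum_{j>k}(R_j-R_{\rm fb})^+\le C_k,\qquad k=1,\dots,K. \tag{4}$$
In words, only the part of a weaker receiver's rate that exceeds $R_{\rm fb}$ is charged to the stronger receivers. For a tuple $\mathbf R$, let $\mathbf R^-$ have components $(R_k-\frac12)^+$.

*Theorem 2:* With a common noise, and for all $P$ and all feedback rates,
$$\mathbf R\in\mathcal C\ \Rightarrow\ \mathbf R^-\in\mathcal R,\qquad\qquad\mathbf R\in\mathcal R\ \Rightarrow\ \mathbf R^-\in\mathcal C.$$

*Corollary 1:* With a common noise,
$$\Big|\,C_\Sigma-C_1-\sum_{k=2}^K\min\{C_k,R_{\rm fb}\}\Big|\le\frac K2. \tag{5}$$
In particular, if $R_{\rm fb}=\frac\varphi2\log(1+P)$, then the pre-log is
$$\lim_{P\to\infty}\frac{C_\Sigma}{\frac12\log(1+P)}=1+(K-1)\min\{\varphi,1\}. \tag{6}$$

*Proof:* Write $R_j=(R_j-R_{\rm fb})^++\min\{R_j,R_{\rm fb}\}$ for $j\ge2$. By (4), no tuple in $\mathcal R$ has a sum-rate above $C_1+\sum_{k\ge2}\min\{C_k,R_{\rm fb}\}$. The tuple with $R_1=C_1$ and $R_k=\min\{C_k,R_{\rm fb}\}$ for $k\ge2$ lies in $\mathcal R$ and attains this value. Now apply Theorem 2. ∎

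The achievability parts of both theorems rest on the scheme of Section V. The proofs are in Appendices B and C.

We do not determine $\mathcal C$ exactly when $R_{\rm fb}<C_1$, except on the face $R_K=C_K$. The scheme also needs (1) to hold exactly, and it uses a very fine amplitude resolution.

## IV. SOME EXTENSIONS

### A. Feedback from One Receiver

The results depend on the feedback rates only through their sum. One link therefore suffices, even if it comes from the weakest receiver.

The scheme uses each link in one burst. If a steady feedback rate is required, the probing phase of Section V can be run one block in advance. Its feedback is then spread over that block, and the rate loss vanishes with the number of blocks.

### B. Other Noise Correlations

Receivers with equal coefficients $a_k$ see the same output. They may be merged into one receiver, whose message rate and feedback rate are the sums of theirs. The results thus cover every covariance matrix of rank one with a positive diagonal.

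Our converse proofs do not use (1). Consequently, (6) is the largest pre-log that feedback of pre-log $\varphi$ can provide under any noise correlation.

### C. Interference Channel

Let $Y_{k,t}=\sum_{j=1}^Kx_{j,t}+a_kZ_t$, with the $a_k$ as in (1). Transmitter $k$ has power $P$ and knows only $M_k$. It obtains feedback only from Receiver $k$, at rate $\frac{\varphi_k}2\log(1+P)$. Put $\varphi=\sum_k\varphi_k$.

*Theorem 3:* The pre-log of this interference channel is $1+(K-1)\min\{\varphi,1\}$.

*Proof:* Merging the transmitters gives a broadcast channel of power at most $K^2P$, so the converse follows from (5).

For achievability, we may assume $\varphi\le1$ by using the links only partly. Let $C^*=\min\{C_K,\frac12\log(1+P)\}$, and run the probing phase of Section V with link rates $\varphi_iC^*$. Each probe is a sum of $K$ terms, of which the $j$-th depends only on $M_j$, so the transmitters can form it without cooperating. Transmitter $i$ can also compute the component $W_i$ of the key in (9).

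Transmitter $i$ then sends $W_i$ to all receivers during a fraction $\varphi_i$ of the block. By the last decoding step of Section V, every receiver obtains any rate below $\varphi C^*$. Transmitter 1 uses the remaining fraction $1-\varphi$ for a further message of its own. The sum-rate approaches $(1+(K-1)\varphi)C^*$. ∎

## V. ENCODING SCHEME AND ANALYSIS

Put $b_k=1/a_k$. After dividing by $a_k$, Receiver $k$ sees $Z_t+b_kX_t$.

Suppose we wish to convey symbols $u_1,\dots,u_K\in\mathbb Z_N$. We would like one channel use to give Receiver $k$ the value $W+u_k$, where the offset $W$ is the same at all receivers. Broadcasting $W$ would then unlock all $K$ symbols.

Linear operations cannot always achieve this. For instance, if $(b_1,b_2,b_3)=(1,2,3)$, the normalized outputs satisfy $y_1+y_3=2y_2$, whereas the symbols are unrelated. The next lemma achieves the goal up to a list whose size does not depend on $N$.

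*Lemma 2:* Let $b_1,\dots,b_K$ be distinct reals. Fix an index $i$, an integer $N\ge1$, and $0<\eta<1/K$, and let $L=\lceil\eta^{-K-1}\rceil$. There exist

- numbers $\xi_{j,\mu}\in(0,\sqrt P/K)$, for $1\le j\le K$ and $\mu\in\mathbb Z_N$,
- a random map $g:\mathbb R\to\mathbb Z_N$, and
- a random map $\Lambda$ from $\mathbb R$ to subsets of $\mathbb Z_N$ of size at most $L$,

with the following property. For every $z\in\mathbb R$ and $u\in\mathbb Z_N^K$, if $x=\sum_j\xi_{j,u_j}$ and $y_k=z+b_kx$, then
$$\Pr\big[\,g(y_i)-u_i+u_k\in\Lambda(y_k)\text{ for all }k\,\big]\ge1-2K^2\eta. \tag{7}$$

*Proof:* A *pattern* is a map $\pi:\{1,\dots,K\}\times\mathbb Z_N\to\{1,\dots,K\}$. Let $p(k)=\eta$ for $k\ne i$ and $p(i)=1-(K-1)\eta$. The offset, weight, and label of a pattern are
$$o(\pi)=\sum_{j,\mu}b_{\pi(j,\mu)}\,\xi_{j,\mu},\qquad w(\pi)=\prod_{j,\mu}p(\pi(j,\mu)),\qquad \ell(\pi)=\sum_{(j,\mu):\,\pi(j,\mu)=j}\mu,$$
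where the last sum is taken in $\mathbb Z_N$. The weights add up to one.

Since the $b_k$ are distinct, the equation $o(\pi)=o(\pi')$ for $\pi\neq\pi'$ confines $\xi$ to a hyperplane. Choose $\xi$ outside these finitely many hyperplanes, and let $\delta>0$ be the smallest distance between the offsets of two different patterns.

Let $\{E_q\}_{q\in\mathbb Z}$ be iid exponential variables of mean one. Define the *score* of $\pi$ at $y$ as
$$S(y,\pi)=\frac{E_{\lfloor(y-o(\pi))/\delta\rfloor}}{w(\pi)}.$$
At a given $y$, different patterns use different variables $E_q$. Let $g(y)$ be the label of the lowest-scoring pattern, and let $\Lambda(y)$ consist of the labels of the $L$ lowest-scoring patterns. Ties are broken in a fixed order.

Fix $z$ and $u$. Let $\pi^*$ be the lowest-scoring pattern at $y_i$, let $\tau$ be its score, and let $E_{q^*}$ be the variable it uses. The scores at $y_i$ are independent exponentials with rates $w(\pi)$. Hence $\pi^*$ has law $w$, and $\mathsf E[\tau]=1$. Given $(\pi^*,\tau)$, every $E_q$ with $q\ne q^*$ is, by memorylessness, a mean-one exponential plus a nonnegative constant. Therefore
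$$\Pr[E_q\le v\mid\pi^*,\tau]\le v,\qquad q\ne q^*,\ v\ge0. \tag{8}$$

With probability $p(i)^K\ge1-K^2\eta$, we have $\pi^*(j,u_j)=i$ for all $j$. On this event, and for $k\ne i$, let $\pi_k$ be obtained from $\pi^*$ by changing these $K$ entries to $k$. Then
$$o(\pi_k)=o(\pi^*)+(b_k-b_i)x,\qquad w(\pi_k)\ge\eta^Kw(\pi^*),\qquad \ell(\pi_k)=\ell(\pi^*)-u_i+u_k.$$
The last identity holds because the entry $(i,u_i)$ leaves the sum defining the label, the entry $(k,u_k)$ joins it, and the other changed entries contribute to neither sum.

The first identity gives $y_k-o(\pi_k)=y_i-o(\pi^*)$. So at $y_k$ the pattern $\pi_k$ uses $E_{q^*}$, and its score is at most $\tau\eta^{-K}$.

By (8), any other pattern $\pi$ has a score of at most $\tau\eta^{-K}$ at $y_k$ with conditional probability at most $w(\pi)\tau\eta^{-K}$. Summing over $\pi$ and averaging over $(\pi^*,\tau)$, the expected number of such competitors is at most $\eta^{-K}$. By Markov's inequality, there are $L$ or more of them with probability at most $\eta$. If there are fewer, then $\ell(\pi_k)\in\Lambda(y_k)$.

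For $k=i$ the inclusion in (7) always holds. The total probability of failure is thus at most $K^2\eta+K\eta\le2K^2\eta$. ∎

We now describe the scheme. Split $M_k$ into parts $M_k'$ and $M_k''$ of rates $r_k$ and $s_k$. Let
$$N_i=\lfloor2^{nR_{\mathrm{fb},i}}\rfloor,\qquad G=\mathbb Z_{N_1}\times\dots\times\mathbb Z_{N_K},$$
so that $|G|\ge2^{nR_{\rm fb}-K}$. Assign to each value $m$ of $M_k'$ an independent uniform element $u_k(m)\in G$. Put $U_k=u_k(M_k')=(U_{k,1},\dots,U_{k,K})$.

*Probing.* In channel use $i=1,\dots,K$, apply Lemma 2 with index $i$ and $N=N_i$ to the symbols $U_{1,i},\dots,U_{K,i}$. The input has magnitude at most $\sqrt P$. Receiver $i$ feeds back $F_i=g(Y_{i,i}/a_i)$, where $g$ is the map of this channel use. No other feedback is sent. The transmitter computes the *key*
$$W=(W_1,\dots,W_K)\in G,\qquad W_i=F_i-U_{i,i}. \tag{9}$$
Receiver $k$ forms the product $\Lambda_k\subset G$ of its $K$ lists, which has at most $L^K$ elements. With probability at least $1-2K^3\eta$,
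$$W+U_k\in\Lambda_k\quad\text{for all }k. \tag{10}$$

*Delivery.* Fix $0=Q_0\le Q_1\le\dots\le Q_K=P$ and put $P_j=Q_j-Q_{j-1}$. For each layer $j$, each $w\in G$, and each value $m$ of $M_j''$, draw an independent codeword $\mathbf x_j(w,m)$ of length $n-K$. Its entries are iid Gaussian of variance $P_j$. The transmitter sends $\sum_j\mathbf x_j(W,M_j'')$.

*Decoding.* Receiver $k$ forms the set of candidate keys
$$\mathcal W_k=\{\lambda-u_k(m):\lambda\in\Lambda_k,\ m\text{ a value of }M_k'\},$$
which has at most $L^K2^{nr_k}$ elements. It looks for the unique tuple $(w,m_k,\dots,m_K)$ with $w\in\mathcal W_k$ whose codewords in layers $k,\dots,K$ are jointly typical with its outputs. This gives $W$ and $M_k''$. Finally, it declares $M_k'$ to be the unique $m$ with $W+u_k(m)\in\Lambda_k$.

### A. Analysis

*Lemma 3:* Assume a common noise, $0\le r_k\le R_{\rm fb}$, and $s_k\ge0$. Suppose that every $k$ with $r_k+s_k>0$ satisfies
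$$s_k\le\frac12\log\frac{\sigma_k^2+Q_k}{\sigma_k^2+Q_{k-1}}, \tag{11}$$
$$r_k+\sum_{j\ge k}s_j\le\frac12\log\frac{\sigma_k^2+P}{\sigma_k^2+Q_{k-1}}. \tag{12}$$
Then $(r_1+s_1,\dots,r_K+s_K)\in\mathcal C$.

*Proof:* Since $\mathcal C$ is closed, we may decrease every positive $r_k$ and $s_k$ slightly. Each of the assumed upper bounds is then strict whenever its left side is positive.

Fix a receiver $k$ of positive rate. Under (10), we have $W\in\mathcal W_k$. The key and the candidate set are independent of the codebooks and of the noise in the delivery phase. The layers below $k$ act as additional Gaussian noise of variance $Q_{k-1}$. We may therefore apply the usual joint-typicality bounds for a Gaussian multiple-access channel [14, Ch. 4]. The true tuple is typical with probability tending to one, and there are two kinds of false tuples.

If the key is wrong, all codewords of the tuple are independent of the outputs. There are at most $L^K2^{n(r_k+\sum_{j\ge k}s_j)}$ such tuples. By (12), the probability that one of them is typical vanishes.

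If the key is right, the indices are wrong on a nonempty set $J\subset\{k,\dots,K\}$ of layers with $s_j>0$. The probability of this error vanishes if
$$\sum_{j\in J}s_j<\frac12\log\left(1+\frac{\sum_{j\in J}P_j}{\sigma_k^2+Q_{k-1}}\right).$$
This follows by summing (11) over $J$ and telescoping, because
$$\sigma_j^2+Q_{j-1}\ge\sigma_k^2+Q_{k-1}+\sum_{l\in J,\ l<j}P_l.$$

In the last decoding step, the elements $u_k(m)$ with $m\neq M_k'$ are independent of $(W,\Lambda_k)$. If $r_k>0$, this step thus fails with probability at most $2^{nr_k}L^K/|G|$, which vanishes because $r_k<R_{\rm fb}$. If $r_k=0$, there is nothing to decide.

The average error probability is therefore at most $2K^3\eta+o(1)$, with $\eta$ arbitrarily small. To meet the power constraint, reduce the codeword variances slightly and send zeros whenever the sum of the codewords has energy above $(n-K)P$. This adds only $o(1)$ to the error probability. Finally, fix a realization of the random maps and codebooks that is at least as good as the average. ∎

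## APPENDIX

### A. Proof of Lemma 1

In the converse proofs the noise correlation is arbitrary, and $\mathbf X,\mathbf Y_k,\mathbf Z_k$ denote sequences of length $n$.

The input $X_t$ and the past outputs are functions of $M$ and the past noises. Conditioning on the past noises in the chain rule gives
$$h(\mathbf Y_k\mid M)\ge h(\mathbf Z_k). \tag{13}$$
For a set $S$ not containing $k$, write $M_S=(M_j)_{j\in S}$. Fano's inequality and (13) yield
$$nR_k-o(n)\le I(M_k;\mathbf Y_k\mid M_S)\le h(\mathbf Y_k\mid M_S)-h(\mathbf Z_k). \tag{14}$$
Since $X_t$ is independent of $Z_{k,t}$, we also have
$$h(\mathbf Y_k)\le h(\mathbf Z_k)+nC_k. \tag{15}$$
Taking $S$ empty proves the lemma. ∎

Below we also use that $\mathbf X$ is a function of $(M,F)$ and that $H(F)\le nR_{\rm fb}$.

### B. Proof of Theorem 1

*Achievability.* In Lemma 3, take $Q_1=\dots=Q_{K-1}=0$ and
$$r_k=\min\{C_k,R_{\rm fb}\},\qquad s_K=(C_K-R_{\rm fb})^+,\qquad s_k=0\ \text{ for }k<K.$$
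Condition (11) is immediate, and (12) reads $r_k+s_K\le C_k$. This is clear if $s_K=0$. Otherwise $r_k+s_K=C_K\le C_k$. Since $r_K+s_K=C_K$, the corner of (3) lies in $\mathcal C$, and so do all smaller tuples.

*Converse.* Fix $k<K$. In view of Lemma 1, it suffices to show that achievable tuples with $R_K>C_K-\epsilon$ satisfy $R_k\le R_{\rm fb}+\psi(\epsilon)$, where $\psi(\epsilon)\to0$ as $\epsilon\to0$. The idea is that Receiver $K$ can then nearly reconstruct the input, and that its reconstruction can be described at a rate close to $R_{\rm fb}$.

By Fano's inequality and (15), for large $n$,
$$h(\mathbf Y_K\mid M_K)\le h(\mathbf Z_K)+n\epsilon.$$
Put $A_t=(M_K,Y_K^{t-1})$. The noise $Z_{K,t}$ is independent of $(A_t,X_t)$. Using this and (13), we obtain
$$\sum_{t=1}^nI(X_t;Y_{K,t}\mid A_t)\le n\epsilon,\qquad I(M;\mathbf Y_K\mid M_K)\le n\epsilon. \tag{16}$$

Given $(M_K,\mathbf Y_K)$, draw $(\tilde M,\tilde F)$ from the conditional law of $(M,F)$, independently of everything else. Let $\tilde{\mathbf X}$ be the input determined by $(\tilde M,\tilde F)$. Then $\tilde M_K=M_K$, and $(\tilde M,\tilde F,\mathbf Y_K)$ has the same law as $(M,F,\mathbf Y_K)$. By data processing and (16),
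$$I(\tilde M,\tilde F;\mathbf Y_k\mid M_K)\le I(M,F;\mathbf Y_K\mid M_K)\le n\epsilon+nR_{\rm fb}.$$
Let $T$ be an independent uniform time index, and put $D=X_T-\tilde X_T+Z_{k,T}$. Then
$$h(\mathbf Y_k\mid M_K)\le n\epsilon+nR_{\rm fb}+h(\mathbf Y_k-\tilde{\mathbf X})\le n\big(\epsilon+R_{\rm fb}+h(D)\big). \tag{17}$$

It remains to bound $h(D)$. Let $\nu_x$ be the Gaussian law of mean $x$ and variance $\sigma_K^2$, and let $q_t$ be the conditional law of $Y_{K,t}$ given $A_t$. The $t$-th summand in (16) is the expected relative entropy of $\nu_{X_t}$ with respect to $q_t$. It is unchanged when $X_t$ is replaced by $\tilde X_t$, because $(\tilde X_t,A_t)$ and $(X_t,A_t)$ have the same law.

The triangle inequality through $q_t$, followed by the inequalities of Pinsker and Jensen, gives
$$\mathsf E\big[d_{\rm TV}(\nu_{X_T},\nu_{\tilde X_T})\big]\le2\sqrt\epsilon.$$
The distance $d_{\rm TV}(\nu_x,\nu_{x'})$ increases with $|x-x'|$. Hence, for every $\gamma>0$,
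$$\beta\triangleq\Pr\big[|X_T-\tilde X_T|>\gamma\big]\le\frac{2\sqrt\epsilon}{d_{\rm TV}(\nu_0,\nu_\gamma)}. \tag{18}$$

By Minkowski's inequality, the event $|X_T-\tilde X_T|\le\gamma$ contributes at most $(\sigma_k+\gamma)^2$ to $\mathsf E[D^2]$, and $\mathsf E[D^2]\le B\triangleq(\sigma_k+2\sqrt P)^2$. Conditioning on whether this event occurs and using the Gaussian maximum-entropy bound,
$$h(D)\le H_{\rm b}(\beta)+\frac{1-\beta}2\log\frac{2\pi e(\sigma_k+\gamma)^2}{1-\beta}+\frac\beta2\log\frac{2\pi eB}\beta,$$
where $H_{\rm b}$ is the binary entropy function.

For fixed $\gamma$, (18) shows that the right side tends to $\frac12\log\big(2\pi e(\sigma_k+\gamma)^2\big)$ as $\epsilon\to0$, uniformly in the code. Combining (17) with (14) for $S=\{K\}$ gives
$$R_k\le R_{\rm fb}+\log(1+\gamma/\sigma_k)+\psi_\gamma(\epsilon),$$
where $\psi_\gamma(\epsilon)\to0$ as $\epsilon\to0$. Letting first $\epsilon$ and then $\gamma$ tend to zero completes the proof. ∎

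### C. Proof of Theorem 2

*Converse.* Fix $k$ and $S\subset\{k+1,\dots,K\}$. We first show that every $\mathbf R\in\mathcal C$ satisfies
$$R_k+\sum_{j\in S}(R_j-R_{\rm fb})\le C_k+\frac{|S|+1}2. \tag{19}$$

Let $\mathbf V=\mathbf X+\mathbf N$, where $\mathbf N$ is iid Gaussian of variance $\sigma_k^2$ and independent of the messages and the channel noises. Then $I(\mathbf X;\mathbf V)\le nC_k$. For $j\ge k$ we have $\sigma_k\le\sigma_j$, and so
$$h(\mathbf Y_j\mid\mathbf V)\le h(\mathbf Z_j-\mathbf N)\le h(\mathbf Z_j)+\frac n2. \tag{20}$$
Moreover,
$$h(\mathbf Y_j\mid\mathbf V,M,F)=h(\mathbf Z_j\mid M,F)\ge h(\mathbf Z_j)-nR_{\rm fb}. \tag{21}$$

For $j\in S$, put $S_j=\{l\in S:l<j\}$. By Fano's inequality, (20), and (21),
$$\begin{aligned}nR_j-o(n)&\le I(M_j;\mathbf V,\mathbf Y_j\mid M_{S_j})\\&\le I(M_j;\mathbf V\mid M_{S_j})+h(\mathbf Y_j\mid\mathbf V)-h(\mathbf Y_j\mid\mathbf V,M,F)\\&\le I(M_j;\mathbf V\mid M_{S_j})+\frac n2+nR_{\rm fb}.\end{aligned}$$
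For Receiver $k$, (14), (20), and the Markov chain $(M,\mathbf Y_k)-\mathbf X-\mathbf V$ give
$$nR_k-o(n)\le I(\mathbf Y_k;\mathbf V\mid M_S)+h(\mathbf Y_k\mid\mathbf V)-h(\mathbf Z_k)\le I(\mathbf X;\mathbf V\mid M_S)+\frac n2.$$
When these bounds are added, the mutual informations sum to $I(M_S,\mathbf X;\mathbf V)=I(\mathbf X;\mathbf V)\le nC_k$. This proves (19).

Now take $S=\{j>k:R_j^->R_{\rm fb}\}$. If $R_k\ge\frac12$, then (19) is the $k$-th inequality of (4) for $\mathbf R^-$. If $R_k<\frac12$, that inequality is trivial when $S$ is empty. Otherwise it follows from the inequality for $j=\min S$, which is covered by the previous case, because $C_j\le C_k$.

*Achievability.* Let $\mathbf R\in\mathcal R$, and put
$$t_k=(R_k-R_{\rm fb})^+,\qquad s_k=(t_k-\tfrac12)^+,\qquad r_k=\min\{R_k^-,R_{\rm fb}\}.$$
Then $r_k+s_k=R_k^-$. Starting from $Q_0=0$, define
$$\sigma_k^2+Q_k=4^{s_k}(\sigma_k^2+Q_{k-1}),$$
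so that (11) holds with equality.

Fix $k$ with $R_k^->0$, and let $J=\{j<k:s_j>0\}$. Unrolling the recursion gives
$$Q_{k-1}\le\sum_{j\in J}\sigma_j^2\,4^{s_j+\dots+s_{k-1}}. \tag{22}$$
Since $r_k+s_k=R_k-\frac12$ and $s_l\le t_l$ for all $l$, (4) implies
$$r_k+\sum_{l\ge k}s_l\le C_k-\frac12. \tag{23}$$

For $j\in J$, let $n_j$ be the number of elements of $J$ that are at least $j$. We have $r_k+s_k\le R_{\rm fb}+t_k-\frac12$, as well as $s_l=t_l-\frac12$ for $l\in J$ and $R_{\rm fb}+t_j=R_j$. Hence, again by (4),
$$r_k+\sum_{l\ge j}s_l\le R_j+\sum_{l>j}t_l-\frac{1+n_j}2\le C_j-\frac{1+n_j}2. \tag{24}$$

The $n_j$ are distinct positive integers, and $\sigma_j^24^{C_j}=\sigma_j^2+P\le\sigma_k^2+P$ for $j\le k$. Combining (22)–(24),
$$4^{\,r_k+\sum_{l\ge k}s_l}\,(\sigma_k^2+Q_{k-1})\le(\sigma_k^2+P)\Big(\frac12+\sum_{j\in J}2^{-1-n_j}\Big)\le\sigma_k^2+P.$$
This is (12). Applied to the largest $k$ with $R_k^->0$, it also shows that $Q_K=Q_k\le P$. Raising $Q_K$ to $P$ preserves (11) and (12), and Lemma 3 yields $\mathbf R^-\in\mathcal C$. ∎
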